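\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innerdef}{Definition}
\newenvironment{customdef}[1]{\renewcommand\theinnerdef{#1}\innerdef}{\endinnerdef}
\newtheorem{innerq}{Question}
\newenvironment{customquestion}[1]{\renewcommand\theinnerq{#1}\innerq}{\endinnerq}

\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
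\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Recursive configuration spaces]{Recursive configuration spaces:\\ Knudsen, Losev--Manin and rank rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compactifications of moduli of point configurations on which every forgetful map is equidimensional. On an algebraic torus, every such compactification dominates a power of the Losev--Manin space up to isogeny, and these powers are the only toric examples. For at least $r+5$ points on $\PP^r$ with $r\geq 2$ there is no such compactification in the entire birational class. More generally, we classify the homogeneous spaces of reductive groups for which they exist when the number of points is large: up to finite covers, these are products of four spaces of rank one. The proofs convert equidimensionality into a back-and-forth property for configurations in a Bruhat--Tits building.
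\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\noindent Work over an algebraically closed field $\kk$ of characteristic zero. Let a connected reductive group $G$ act faithfully on an irreducible variety $U$, and consider the moduli problem
\[ \text{Labelled points $x_1,\ldots,x_n\in U$ up to the simultaneous action of $G$.} \]
Two instances have exceptionally good compactifications. For $\PGL_2$ acting on $\PP^1$ there is $\Mbar_{0,n}$ \cite{Knu}, and for $\Gm$ acting on itself there is the Losev--Manin space, or permutahedral variety \cite{LM}. Both are recursive: the space of $n$ points is a flat family over the space of $n-1$ points, whichever point is forgotten. We ask where else this happens.

\begin{customdef}{W}
A \textbf{model} of $U^n/G$ is a normal proper variety with function field $\kk(U^n)^G$. A model $X$ is a \textbf{Knudsen model} if for each $i$ there is a model $Y_i$ of $U^{n-1}/G$ such that forgetting $x_i$ defines a morphism
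\[ \pi_i\colon X\to Y_i \]
all of whose fibres have the same dimension.
\end{customdef}

We do not require $X$ to be smooth, projective, symmetric or modular, nor to contain any prescribed open set. Any $S_n$-equivariant compactification with one flat forgetful map gives a Knudsen model, after normalising its coarse space.

\subsection{Tori}
Let $U=G=T$ be a torus of dimension $d$, with real cocharacter space $V$. Nabijou \cite{Nab} constructs many modular toric compactifications of $T^n/T$, one for each tropical scaffold. For $d=1$ the permutahedral variety is distinguished among them by minimality. For $d\geq 2$ minimality no longer selects a single scaffold. We show that recursion distinguishes permutahedral varieties in every dimension.

Given linearly independent primitive characters $\chi=(\chi_1,\ldots,\chi_d)$, the hyperplanes $\chi_a(p_i)=\chi_a(p_j)$ cut out a complete fan $\Sigma_{\chi,n}$ on $V^n/V$. Its toric variety $P_{\chi,n}$ is finite over the $d$th power of the permutahedral variety, and equals this power when $\chi$ is a basis of the character lattice.

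\begin{customthm}{X}\label{thm:tori}
Let $n\geq 4$.
\begin{enumerate}
\item Every Knudsen model of $T^n/T$ dominates $P_{\chi,n}$ for some $\chi$, unique up to order and signs.
\item The toric Knudsen models are precisely the $P_{\chi,n}$. Their forgetful maps have reduced fibres if and only if $\chi$ is a basis.
\end{enumerate}
\end{customthm}

The bound on $n$ is sharp (Example~\ref{ex:three}). As consequences, we determine the scaffolds whose universal family is symmetric in all of its points (Corollary~\ref{cor:scaffold}), and show that the recursion of $\Mbar_{1,n}$ has no toroidal analogue for abelian varieties of higher dimension (Corollary~\ref{cor:abelian}).

\subsection{Projective spaces}
Next take $G=\PGL_{r+1}$ and $U=\PP^r$. Dually, this is the moduli problem for hyperplane arrangements.

\begin{customthm}{Y}\label{thm:projective}
For $n\geq 4$, every Knudsen model of $(\PP^1)^n/\PGL_2$ dominates $\Mbar_{0,n}$. For $r\geq 2$ and $n\geq r+5$, there is no Knudsen model of $(\PP^r)^n/\PGL_{r+1}$.
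\end{customthm}

In particular no birational modification of Kapranov's Chow quotient \cite{Kap} makes all the forgetful maps flat, already for seven points in the plane.

\subsection{Classification}
Return to a general faithful action, and fix $m\geq1$ such that $G$ acts generically freely on $U^m$. Such an $m$ always exists (Section~\ref{sec:equivalent}). Our main result is the following.

\begin{customthm}{Z}\label{thm:main}
Let $n\geq 4m$.
\begin{enumerate}
\item If $U^n/G$ has a Knudsen model, then every simple factor of $G$ has rank one.
\item Suppose $U=G/H$ is homogeneous. Then $U^n/G$ has a Knudsen model if and only if every simple factor of $G$ has rank one and $H^\circ$ is a product of maximal tori and Borel subgroups of some of these factors.
\end{enumerate}
\end{customthm}

Up to finite covers, the homogeneous spaces in (2) are the products of copies of
\[ \Gm,\qquad \PP^1,\qquad \PGL_2/\Gm,\qquad \PGL_2. \]
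Part (1) rules out Knudsen models for configurations on every flag variety other than a power of $\PP^1$, and for the character varieties of free groups valued in a simple group of higher rank, once $n$ is large. It also rules them out for $\PGL_r^n/\PGL_r$, with the translation action, whenever $r\geq 3$ and $n\geq 4$.

\subsection{Strategy}
Call two configurations over a valued field equivalent if they have the same limit in $X$. Equidimensionality implies that any change to one point of a configuration can be matched in every equivalent configuration (Section~\ref{sec:replacement}). Points may be reused indefinitely, so a fixed number of them suffices to carry out constructions of any length.

We use blocks of points to mark positions in the Bruhat--Tits building of $G$. The boundary divisors of $X$ force equivalence to preserve a spanning set of directions (Section~\ref{sec:frames}). If too many directions are preserved, then so are ratios of lengths. This is impossible, because the limit in $X$ of a rational curve of configurations is eventually constant (Section~\ref{sec:rigidity}).

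\subsection{Prospects}
Reductivity cannot simply be dropped from the classification. The spaces of Chen--Gibney--Krashen \cite{CGK}, which compactify configurations on affine space up to translation and scaling, have a forgetful structure in every dimension.

\begin{customquestion}{A}
Which homogeneous spaces of non-reductive groups have Knudsen models for all large $n$?
\end{customquestion}

\begin{customquestion}{B}
Does Corollary~\ref{cor:abelian} hold for arbitrary proper models?
\end{customquestion}

We do not address the questions on minimal scaffolds raised in \cite{Nab}.

\subsection{Related work}

\subsubsection{Flattening}
A single map can always be flattened by modifying its source and target \cite{RG}, and in the toroidal setting this can be done combinatorially \cite{AK}. The toric configuration spaces of \cite{DRS,Nab} arise in this way. Hacking--Keel--Tevelev \cite{HKT} flatten a forgetful map to build families of stable del Pezzo surfaces. Our results show that the $n$ forgetful maps can rarely be flattened at the same time.

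\subsubsection{Higher rank}
Lafforgue \cite{Laf} compactifies both $\PGL_r^n/\PGL_r$ and spaces of projective configurations, compatibly with forgetful maps. The pathologies of his spaces and of Kapranov's are studied in \cite{Laf,KT} using Mn\"ev universality. Those results concern particular compactifications, whereas ours concern all proper models.

\subsubsection{Rigidity}
Two ideas in the proof come from elsewhere. Matching moves with a fixed supply of reusable markers is the pebble game of finite-variable logic \cite{Bar}. The principle that incidence determines length in higher rank goes back to von Staudt; for Euclidean buildings, compare Kleiner--Leeb \cite{KL}.

\section{Replacement}\label{sec:replacement}

\subsection{Tubes}
All varieties are irreducible. Let $F=\kk(\!(t^{\R})\!)$ be the field of Hahn series. It is algebraically closed, with valuation $\val$, valuation ring $\OO$, maximal ideal $\mm$ and residue field $\kk$. The letters $\tau,\tau',\tau_a$ always denote nonzero elements of $\mm$.

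For a variety $Z$ and $z\in Z(\kk)$, the \textbf{tube} $\tube{z}\subseteq Z(\OO)$ is the set of points reducing to $z$. If $Z$ is proper then the tubes partition $Z(F)$. We give $Z(F)$ the valuation topology, and use the following standard facts freely. Tubes are open and closed. Nonempty open sets are Zariski dense. A smooth morphism maps tubes onto tubes, bijectively if it is \'etale.

\begin{lemma}\label{lem:lift}
Let $\pi\colon X\to Y$ be a surjective equidimensional morphism of varieties with $Y$ normal. Let $x\in X(\kk)$ and $y\in\tube{\pi(x)}$. If the fibre $X_y$ is irreducible, then $\tube{x}\cap X_y(F)$ is Zariski dense in it.
\end{lemma}

\begin{proof}
By Chevalley's criterion \cite[14.4.4]{EGA}, $\pi$ is universally open. Hence in $X\times_Y\Spec\OO$ the point $x$ is a specialisation of the generic point of $X_y$. So there is a valued extension of $F$ over which $X_y$ has a point which reduces to $x$ and avoids any given proper closed subset defined over $F$. In affine coordinates these conditions are quantifier-free. By model completeness of algebraically closed nontrivially valued fields \cite{Rob}, they have a solution in $F$.
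\end{proof}

\subsection{Equivalent configurations}\label{sec:equivalent}
The stabilisers of longer and longer tuples of independent generic points of $U$ form a descending chain. When two successive terms agree they fix a generic point, hence all of $U$, and so are trivial. This shows that $m$ exists. A generically free action is a torsor on a dense invariant open set \cite[Theorem~4.7]{BF}.

Fix a Knudsen model $X$ of $U^n/G$ with $n>m$, and let $q\colon U^n\dashrightarrow X$ be the quotient map. We call $1,\ldots,n$ \textbf{slots}, and write $u_I$ for the restriction of a tuple to a set $I$ of slots. Choose a dense $G$-invariant Zariski open set $\Omega\subseteq U^n$, with projections $\Omega_I\subseteq U^I$, such that:
\begin{enumerate}
\item $q$ makes $\Omega$ a $G$-torsor over an open set $X^\circ\subseteq X$.
\item For $|I|\geq m$, the set $\Omega_I$ is a $G$-torsor over a variety $B_I$. If $I$ omits only $i$ then $B_I$ is open in $Y_i$.
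\item Every geometric fibre of $\pi_i$ which meets $X^\circ$ is irreducible.
\end{enumerate}
Given (1) and (2), the intersection of $X^\circ$ with the fibre of $\pi_i$ through $q(u)$ consists of the points $q(v)$, where $v\in\Omega$ differs from $u$ only in slot $i$. This intersection is irreducible, and is dense in a general fibre. So (3) holds after shrinking $\Omega$.

\begin{definition}
Tuples $u,u'\in\Omega(F)$ are \textbf{equivalent}, written $u\sim u'$, if $q(u)$ and $q(u')$ have the same reduction in $X(\kk)$.
\end{definition}

Equivalence classes are open and $G(F)$-invariant. The next result is the only way in which we use equidimensionality.

\begin{proposition}[Replacement]\label{prop:replace}
Suppose $u\sim u'$, and let $v\in\Omega(F)$ satisfy $v_I=u_I$. Then there is $v'\in\Omega(F)$ with $v'_I=u'_I$ and $v\sim v'$.
\end{proposition}

\begin{proof}
Suppose first that $I$ omits only $i$. Let $x$ be the reduction of $q(v)$. Since $\pi_iq(v)=\pi_iq(u)$, the point $y=\pi_iq(u')$ reduces to $\pi_i(x)$. By Lemma~\ref{lem:lift} some point of $X^\circ(F)$ over $y$ reduces to $x$. It has the form $q(v')$ with $v'_I=u'_I$.

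In general we pass from $u$ to $v$ one slot at a time. Asking that all the intermediate tuples lie in $\Omega$ is a Zariski open condition on the entries of $v$ outside $I$. It is nonempty, since it holds for $v=u$. We may therefore impose it by perturbing these entries within the equivalence class of $v$.
\end{proof}

\begin{lemma}\label{lem:residue}
Suppose $u\sim u'$ and $z\in\Omega_I(\kk)$. If $u_I\in G(F)\cdot\tube{z}$ then $u'_I\in G(F)\cdot\tube{z}$.
\end{lemma}

\begin{proof}
We may assume $u_I\in\tube{z}$. Extend $z$ to $\tilde z\in\Omega(\kk)$, and $u_I$ to $v\in\tube{\tilde z}$. Replacement gives $v'$ with $v'_I=u'_I$ and $q(v')\in\tube{q(\tilde z)}$. Since $\Omega\to X^\circ$ is a torsor, $v'\in G(F)\cdot\tube{\tilde z}$.
\end{proof}

\begin{lemma}\label{lem:morphism}
Let $\varphi\colon X^\circ\to Z$ be a morphism to a variety. Suppose that $\varphi q(u)$ and $\varphi q(u')$ have the same reduction whenever $u\sim u'$ and both are $\OO$-points. Then the closure $\Gamma\subseteq X\times Z$ of the graph of $\varphi$ is an open subset of $X$. In particular, if $Z$ is proper then $\varphi$ extends to $X$.
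\end{lemma}

\begin{proof}
Every tube in $\Gamma$ meets the graph, so $\Gamma\to X$ is injective on $\kk$-points. It is also birational, and $X$ is normal. Apply Zariski's main theorem.
\end{proof}

\section{Frames}\label{sec:frames}
\noindent Assume $n\geq 4m$. Partition the slots into \textbf{blocks} $I_1,\ldots,I_p$ with $p\geq 4$, each of size at least $m$. Fix a base point $w\in\Omega(\kk)$, which will be chosen generally in Proposition~\ref{prop:span}. Let $T\subseteq G$ be a maximal torus with cocharacter lattice $N$, and put
\[ V=N\otimes\R,\qquad G^+=\ker\bigl(G(\OO)\to G(\kk)\bigr). \]

\subsection{Partners}
A block $J$ of a tuple $u$ \textbf{holds the frame} $g\in G(F)$ if $u_J\in g\cdot\tube{w_J}$. Since $\Omega_J$ is a torsor, $u_J$ determines the coset $gG^+$. For $s\leq 4$ we write
\[ (g_1,\ldots,g_s)\approx(g_1',\ldots,g_s') \]
if there are tuples $u\sim u'$ and $s$ distinct blocks, the $i$th of which holds $g_i$ in $u$ and $g_i'$ in $u'$. We call $g_i'$ the \textbf{partner} of $g_i$. The relation $\approx$ is symmetric. It is preserved by deleting or reordering frames together with their partners, and by left translation of either side.

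\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item Any frame can be placed in any unused block and given a partner, without altering the other blocks.
\item If $(g,h)\approx(g',h')$ and $g^{-1}h\in G(\OO)$, then $g'^{-1}h'\in G(\OO)$ with the same reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $g\cdot\tube{w_J}$ is Zariski dense in $U^J$, so we can move block $J$ into it while remaining in $\Omega$. Apply replacement. By Lemma~\ref{lem:residue}, block $J$ of the matching tuple also holds a frame.

(2) Let $g,h$ be held by the blocks $I,J$ and let $c$ be the reduction of $g^{-1}h$. Choose a third block $K$. For general $e\in G(\kk)$ we have $(w_I,ew_K)\in\Omega_{I\cup K}$ and $(cw_J,ew_K)\in\Omega_{J\cup K}$. Place $ge$ in $K$, with partner $f$. Lemma~\ref{lem:residue} gives $g'^{-1}f\in eG^+$ and $h'^{-1}f\in c^{-1}eG^+$. Hence $g'^{-1}h'\in cG^+$.
\end{proof}

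Consequently, whenever at most three blocks are in use we may add a frame, move a frame to any unused block, or multiply a frame and its partner on the right by the same element of $G(\OO)$. We use these operations without further comment.

\subsection{Persistent cocharacters}

\begin{definition}
A nonzero $\lambda\in N$ is \textbf{persistent} if, for every $\tau$,
\[ (1,\lambda(\tau))\approx(g',h')\quad\Longrightarrow\quad g'^{-1}h'\in G^+\lambda(\tau')G^+\ \text{ for some }\tau'. \]
\end{definition}

Swapping the two frames shows that $-\lambda$ is then persistent. Multiplying both by an element of $G(\kk)$ normalising $T$ shows the same for the Weyl conjugates of $\lambda$.

\begin{lemma}\label{lem:walk}
Suppose $(g,h)\approx(g',h')$ and $g^{-1}h=c\,\lambda_1(\tau_1)\cdots\lambda_s(\tau_s)\,c'$, with $c,c'\in G(\OO)$ and each $\lambda_a$ persistent. Then for some $\tau_a'$,
\[ g'^{-1}h'\in c\,G^+\lambda_1(\tau_1')G^+\cdots G^+\lambda_s(\tau_s')G^+\,c'. \]
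\end{lemma}

\begin{proof}
Keep $h$ and walk from $g$ to $h$ one factor at a time, adding the next frame and deleting the previous one. Each step is controlled by persistence or by Lemma~\ref{lem:frames}(2).
\end{proof}

\begin{proposition}\label{prop:span}
For a general base point $w$, the persistent cocharacters span $V$.
\end{proposition}

\begin{proof}
We attach cocharacters to certain boundary divisors, show that their Weyl conjugates span, and finally show that they are persistent.

Let $J=I_p$, let $I$ be its complement, and put $B=B_I\times B_J$. By Lemmas~\ref{lem:residue} and~\ref{lem:morphism}, the map $X^\circ\to B$ extends to a proper morphism $\Gamma\to B$ from an open subset of $X$. Choose an \'etale morphism $B'\to B$ from a variety over which the torsors $\Omega_I,\Omega_J$ have sections $\sigma_I,\sigma_J$. Put $X'=\Gamma\times_BB'$. This is normal, proper over $B'$, and \'etale over $X$. Over $X^\circ$ there is a unique morphism $h$ to $G$ such that $X'\to X$ is given by
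\[ q(\sigma_I,h\sigma_J). \]
It identifies $X'$ birationally with $B'\times G$.

Consider the finitely many prime divisors $D\subseteq X'$ which dominate $B'$ and along which $h$ is not regular. None of them meets the preimage of $X^\circ$. Over the local ring of $D$, with uniformiser $z$, the Cartan decomposition \cite[4.4.3]{BT} gives
\[ h=c\,\lambda_D(z)\,c' \]
with $c,c'$ regular and $\lambda_D\in N$ nonzero.

Suppose the Weyl conjugates of the $\lambda_D$ do not span $V$. Their span is the sum of the coroot spaces of some simple factors and a rational central subspace. So there is a nontrivial quotient $G'$ of $G$, either adjoint simple or $\Gm$, in which every $\lambda_D$ is trivial. Let $f$ be a nonconstant regular function on $G'$. Then $f(h)$ has no pole on the generic fibre of $X'\to B'$, but is not constant on it. This is impossible, as that fibre is normal and proper.

For each $D$ choose an open set $X''\subseteq X'$ meeting $D$, such that $c,c',z$ are regular on $X''$, the map $z\colon X''\to\mathbb{A}^1$ is smooth with zero locus $D\cap X''$, and $X''\setminus D$ lies over $X^\circ$. Choose $w$ so that, for each $D$, its image in $B$ lifts to a point $y\in(D\cap X'')(\kk)$.

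Fix $D$ and write $\lambda=\lambda_D$. For $x\in\tube{y}$ with $z(x)\neq0$ consider the tuple
\[ v(x)=\bigl(c(x)^{-1}\sigma_I(x),\ \lambda(z(x))\,c'(x)\sigma_J(x)\bigr)\in\Omega(F). \]
It has the same image in $X$ as $x$. Its blocks $I_1$ and $I_p$ hold frames $e_1$ and $\lambda(z(x))e_2$, where $e_1,e_2\in G(\kk)$ do not depend on $x$.

Now suppose $(1,\lambda(\tau))\approx(g',h')$. We may assume that this is witnessed by $u\sim u'$ in blocks other than $I_1,I_p$. Since $z$ is smooth there is $x\in\tube{y}$ with $z(x)=\tau$. Perturb $v(x)$ to a tuple $v$, with the same equivalence class and frames, such that substituting the blocks $I_1,I_p$ of $v$ into $u$ gives a point of $\Omega$. Make this substitution and apply replacement. By Lemmas~\ref{lem:residue} and~\ref{lem:frames}(2), the two blocks of the matching tuple hold $g'e_1$ and $h'e_2$. Now substitute the remaining blocks of $v$. We obtain $v'\sim v$ whose blocks $I_1,I_p$ still hold $g'e_1,h'e_2$.

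As $X''\to X$ is \'etale, $q(v')$ lifts to some $x'\in\tube{y}$. This lies over $X^\circ$, so $z(x')\neq0$ and $v'$ is a $G(F)$-translate of $v(x')$. Comparing frames gives $g'^{-1}h'\in G^+\lambda(z(x'))G^+$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}
\noindent We keep the setting of Section~\ref{sec:frames}, with $w$ general. Fix a Weyl-invariant inner product on $V$ and let $\Bcal$ be the extended Bruhat--Tits building of $G(F)$ \cite[Section~7]{BT}. It is a $\mathrm{CAT}(0)$ space with an isometric action of $G(F)$, and contains $V$ as a convex subspace. Write $o$ for the origin of $V$. With a suitable choice of sign we have:
\begin{itemize}
\item $G(\OO)$ fixes $o$, and $\lambda(\tau)$ acts on $V$ as translation by $\val(\tau)\lambda$.
\item Every element of $G^+$ fixes a neighbourhood of $o$ in $V$.
\item A nontrivial $\kk$-point of the root group of $\alpha$ fixes $v\in V$ if and only if $\alpha(v)\leq0$.
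\end{itemize}
Put $d(g,h)=d(go,ho)$. If $g^{-1}h\in G^+\lambda(\tau)G^+$ then, by the second property, the geodesic from $go$ to $ho$ begins along the ray $g\cdot\R_{\geq0}\lambda$.

\subsection{Rulers}

\begin{definition}
A \textbf{ruler} is a nonzero $\lambda\in N$ together with a real number $\rho\geq1$ such that, for all $s>0$,
\[ \bigl(1,\lambda(t^s),\lambda(t^{s+\rho s})\bigr)\approx(g_0',g_1',g_2')\quad\Longrightarrow\quad d(g_1',g_2')=\rho\, d(g_0',g_1'). \]
\end{definition}

\begin{proposition}\label{prop:ruler}
There are no rulers.
\end{proposition}

\begin{proof}
Suppose $(\lambda,\rho)$ is a ruler. Take $u\in\Omega(F)$ whose first three blocks hold $1,\lambda(t),1$. Let $u(z)$ be the result of applying $\lambda(z)$ to the third block. This lies in $\Omega$ for all but finitely many $z$, and $z\mapsto q(u(z))$ extends to a morphism $\PP^1_F\to X_F$. By continuity at $z=0$, the reduction of $q(u(z))$ is constant for $\val(z)\gg0$. Hence for all large $L$,
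\[ \bigl(1,\lambda(t),\lambda(t^L)\bigr)\approx\bigl(1,\lambda(t),\lambda(t^{L+1})\bigr). \]
Put $s_j=1+\rho+\cdots+\rho^{j-1}$ and $g_j=\lambda(t^{s_j})$, with $s_0=0$. Take $L=s_\ell$ for large $\ell$. Keeping the third frame throughout, add $g_2,\ldots,g_\ell$ in turn, deleting $g_{j-2}$ once $g_j$ has been added. The partners satisfy $g_0'=1$ and $d(g_j',g_{j+1}')=\rho^j|\lambda|$. Therefore $d(1,g_\ell')\leq L|\lambda|$. But $g_\ell=\lambda(t^L)$, so Lemma~\ref{lem:frames}(2) gives $g_\ell'o=\lambda(t^{L+1})o$. This point has distance $(L+1)|\lambda|$ from $o$.
\end{proof}

\subsection{Higher rank}

\begin{proposition}\label{prop:root}
If $\lambda$ is persistent and $\alpha$ is a root with $\alpha(\lambda)\neq0$, then $\lambda$ is proportional to $\alpha^\vee$.
\end{proposition}

\begin{proof}
Suppose not. Then $\mu=s_\alpha\lambda$ is persistent, has the same length as $\lambda$, and makes an angle $\theta\in(0,\pi)$ with it. We may assume $\alpha(\lambda)<0$. Consider
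\[ Q=\bigl(1,\ \lambda(\tau),\ \lambda(\tau)\mu(\tau),\ \mu(\tau)\bigr) \]
and suppose $Q\approx(g_1,g_2,g_3,g_4)$. We claim that the quadrilateral with vertices $g_io$ has four equal sides.

By persistence its angles are $\theta,\pi-\theta,\theta,\pi-\theta$. In a $\mathrm{CAT}(0)$ space, a quadrilateral with angle sum $2\pi$ spans a convex Euclidean quadrilateral \cite[II.2.11]{BH}. Ours is therefore a parallelogram. Write
\[ d(g_1,g_2)=x|\lambda|,\qquad d(g_2,g_3)=y|\mu|. \]
The two sides at $g_1o$ begin inside the convex subspace $g_1V$. Hence the diagonal from $g_1o$ to $g_3o$ begins along $g_1\cdot\R_{\geq0}(x\lambda+y\mu)$.

Let $c$ be a nontrivial $\kk$-point of the root group of $\alpha$. Since $\alpha(\lambda)<0$ and $\alpha(\lambda+\mu)=0$, the first three entries of $cQ$ differ from those of $Q$ by right multiplication by elements of $G(\OO)$. Delete the fourth frame, perform these multiplications, and add the fourth entry of $cQ$. We obtain partners for $cQ$, and hence for $Q$, whose first entry is $g_1c$ and whose first three vertices are again $g_1o,g_2o,g_3o$. The numbers $x,y$ and the diagonal are unchanged. So $c$ fixes the small positive multiples of $x\lambda+y\mu$. This means $(x-y)\alpha(\lambda)\leq0$, that is, $x\geq y$. Exchanging $\lambda$ with $\mu$ and $\alpha$ with $-\alpha$ gives $y\geq x$. This proves the claim.

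Now take partners for $(1,\lambda(\tau),\lambda(\tau^2))$ and add the frame $\lambda(\tau)\mu(\tau)$. Each of the triples
\[ \bigl(1,\lambda(\tau),\lambda(\tau)\mu(\tau)\bigr),\qquad\bigl(\lambda(\tau^2),\lambda(\tau),\lambda(\tau)\mu(\tau)\bigr) \]
consists of three consecutive vertices of a translate of $Q$. By the claim, the partners of the two $\lambda$-steps both have the same length as the partner of the $\mu$-step. So $(\lambda,1)$ is a ruler, contradicting Proposition~\ref{prop:ruler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A simple factor of rank at least two has non-proportional roots $\alpha,\beta$ with $\beta(\alpha^\vee)\neq0$. By Proposition~\ref{prop:span} some persistent $\lambda$ has $\alpha(\lambda)\neq0$. By Proposition~\ref{prop:root} it is proportional to $\alpha^\vee$, and hence also to $\beta^\vee$. This is a contradiction.
\end{proof}

\subsection{Axes}\label{sec:axes}
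Choose a basis $\lambda_1,\ldots,\lambda_d$ of $V$ consisting of persistent cocharacters. We call these the \textbf{axes}. Each is either central or a multiple of the coroot of a rank one factor. Accordingly there is a surjection $G\to G_a$ killing all the axes except $\lambda_a$. In the first case $G_a=\Gm$ and we take the map to be a primitive character $\chi_a$; in the second $G_a=\PGL_2$.

Take the inner product to make the axes orthogonal. Then $\Bcal=\prod_a\Bcal_a$, where $\Bcal_a$ is the line or tree attached to $G_a$. Write $d_a$ for the distance measured in $\Bcal_a$.

\begin{lemma}\label{lem:axes}
Suppose $(g,h)\approx(g',h')$, and let $f,f'\in G_a(F)$ be the images of $g^{-1}h$ and $g'^{-1}h'$.
\begin{enumerate}
\item If $f\in G_a(\OO)$ then $f'\in G_a(\OO)$ with the same reduction. In particular $d_a(g,h)=0$ if and only if $d_a(g',h')=0$.
\item Otherwise, the geodesics in $\Bcal_a$ from $o$ to $fo$ and to $f'o$ share an initial segment.
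\end{enumerate}
\end{lemma}

\begin{proof}
By the Cartan decomposition, $g^{-1}h=c\prod_b\lambda_b(t^{s_b})\,c'$ with $c,c'\in G(\OO)$ and $s_b\in\R$. Apply Lemma~\ref{lem:walk} to the factors with $s_b\neq0$, and project to $G_a$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\nu=\sum_a\nu_a\lambda_a\in N$ with $\nu_1\nu_2\neq0$. There is no constant $\kappa$ such that, for every $\tau$,
\[ (1,\nu(\tau))\approx(g',h')\quad\Longrightarrow\quad d_1(g',h')=\kappa\,d_2(g',h'). \]
\end{lemma}

\begin{proof}
Suppose there is. After scaling $\nu$ we may assume $\lambda=\nu_1\lambda_1\in N$. Put $g_j=\lambda(\tau^j)$ and $h_j=g_j\nu(\tau)$, so that
\[ d_1(h_j,g_{j+1})=d_2(g_0,g_1)=d_2(h_0,h_1)=0. \]
Given partners for $g_0,g_1,g_2$, add $h_0$, delete $g_0$, and add $h_1$. By Lemma~\ref{lem:axes}(1),
\[ d_1(g_0',g_1')=d_1(g_0',h_0')=\kappa\,d_2(g_0',h_0')=\kappa\,d_2(g_1',h_1')=d_1(g_1',h_1')=d_1(g_1',g_2'). \]
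The same lemma shows that the points $g_j'o$ agree in every other factor. So $(\lambda,1)$ is a ruler, contradicting Proposition~\ref{prop:ruler}.
\end{proof}

\section{Tori: permutahedral varieties}\label{sec:tori}
\noindent Let $U=G=T$ and $n\geq4$. Then $m=1$ and we take each slot to be a block. The entry $u_i$ holds the frame $u_i/w_i$, which has the same valuation $\val(u_i)\in V$.

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
(1) Let $\chi_a$ be the characters of Section~\ref{sec:axes}. By Lemma~\ref{lem:axes}, the reduction of $\chi_a(u_j/u_i)$ in $\PP^1(\kk)$ depends only on the equivalence class of $u$. By Lemma~\ref{lem:morphism} these functions extend to morphisms $X\to\PP^1$. The same functions define a finite morphism from $P_{\chi,n}$ to a product of projective lines. So $P_{\chi,n}$ is the normalisation of its image in the field $\kk(X)$. Since $X$ is normal, it dominates $P_{\chi,n}$.

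Suppose $X$ also dominates $P_{\psi,n}$, and that some $\psi_b$ is nonzero on two axes, say $\lambda_1$ and $\lambda_2$. Choose a nonzero $\nu\in N$ in their span with $\psi_b(\nu)=0$. If $(1,\nu(\tau))\approx(g',h')$ then $\val(h'/g')$ is killed by $\psi_b,\chi_3,\ldots,\chi_d$, and so is proportional to $\nu$. This contradicts Lemma~\ref{lem:diagonal}. Hence each $\psi_b$ equals some $\pm\chi_a$.

(2) Over $\R$ the fan $\Sigma_{\chi,n}$ is a product of $d$ braid fans. So it is simplicial, and each forgetful map sends its cones onto cones of $\Sigma_{\chi,n-1}$. Hence $P_{\chi,n}$ is a Knudsen model \cite[Lemma~4.1]{AK}. Its rays are the configurations occupying exactly two positions, which differ along an axis.

Let $X$ be a toric Knudsen model. By (1) its fan refines some $\Sigma_{\chi,n}$, and it suffices to show that it has no additional ray. Let $r=(r_1,\ldots,r_n)\in N^n$ represent a generator of a ray. We claim that for $|I|\leq3$ and $s>0$, the partners of frames with valuations $(sr_i)_{i\in I}$ have valuations $(s'r_i)_{i\in I}$ for some $s'>0$, up to a common translation. Indeed, move the frames into the slots $I$, and use replacement to make the valuation of the whole tuple equal to $sr$. This tuple reduces to the torus orbit of the ray. So does the matching tuple, and the claim follows.

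By the claim and Lemma~\ref{lem:diagonal}, every difference $r_j-r_i$ is a multiple of an axis. Hence the $r_i$ all lie on one line parallel to an axis $\lambda_a$. Suppose they occupy at least three positions. Choose three, and orient the line so that the ratio $\rho$ of the second gap to the first is at least $1$. By the claim, one of $(\pm\lambda_a,\rho)$ is a ruler. This is impossible, so $r$ spans a ray of $\Sigma_{\chi,n}$.

Finally, the fibres are reduced if and only if the lattice points of each cone surject onto those of its image \cite[Section~5]{AK}. If $\chi$ is a basis this holds, as it does for the braid fan. If not, some $v\in N$ has a component $v_a$ along an axis with $v_a\notin N$. The smallest cone containing $(0,v,\ldots,v,v_a)$ maps injectively when the last point is forgotten. So the lattice point $(0,v,\ldots,v)$ has no lattice preimage in this cone.
\end{proof}

\begin{example}\label{ex:three}
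Let $d=2$ and $n=3$. Cut $V^3/V$ by the nine hyperplanes on which two of the points have the same value of $x$, $y$ or $x+y$. Each forgetful map is a map of fans to the hexagonal fan on $V$. If $p_2-p_1$ is interior to a chamber, then the six lines through $p_1$ and $p_2$ in the three given directions are distinct, and no three meet except at $p_1$ or $p_2$. So no ray maps to the interior of a chamber, and we obtain a toric Knudsen model. It is not of the form $P_{\chi,3}$, and it dominates three different such varieties.
\end{example}

\subsection{Scaffolds}
In \cite[Section~2]{Nab} a scaffold for $n-1$ points, including the anchor, determines a configuration fan $\Pi_\Lambda$ on $V^{n-1}/V$ and a weakly semistable map $\Lambda\to\Pi_\Lambda$. Here $\Lambda$ is the fan of the universal family. It lives on $V^n/V$, with the point of the fibre as the $n$th point.

\begin{corollary}\label{cor:scaffold}
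If $n\geq4$ and $\Lambda$ is $S_n$-invariant, then the underlying fans are $\Lambda=\Sigma_{\chi,n}$ and $\Pi_\Lambda=\Sigma_{\chi,n-1}$ for some $\chi$. If moreover the configuration space is a variety, then it is the $d$th power of the permutahedral variety.
\end{corollary}

\begin{proof}
By symmetry every forgetful map is equidimensional, so Theorem~\ref{thm:tori}(2) applies. If $\Pi_\Lambda$ has trivial stacky structure, weak semistability gives the surjectivity on lattice points used above.
\end{proof}

\subsection{Abelian varieties}
Let $\Acal$ be the universal principally polarised abelian variety of dimension $d$, with any level structure. The relative quotient $\Acal^n/\Acal\cong\Acal^{n-1}$ parametrises abelian varieties with $n$ points up to translation. For $d=1$ it is birational to $\Mbar_{1,n}$, up to the level structure.

\begin{corollary}\label{cor:abelian}
Let $d\geq2$ and $n\geq4$. There is no toroidal compactification of $\Acal^n/\Acal$ on which all $n$ forgetful maps extend to equidimensional toroidal morphisms onto toroidal compactifications of $\Acal^{n-1}/\Acal$.
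\end{corollary}

\begin{proof}
A toroidal compactification is given by a rational cone decomposition of a space of pairs $(Q,p)$, with $Q$ a positive semidefinite form of size $d$ and $p\in V^n/V$ \cite[VI.1]{FC}. It is locally finite where $Q$ is definite, and invariant under a finite index subgroup of $\GL_d(\Z)$. For definite $Q$, slicing gives a decomposition $\Pi_Q$ of $V^n/V$ into pointed polyhedra.

Suppose the forgetful maps are equidimensional. Then they send cones onto cones, and hence cells of $\Pi_Q$ onto cells. So the tangent fan at each vertex of $\Pi_Q$ defines a toric Knudsen model, and equals some $\Sigma_{\chi,n}$. The walls through any one ray of $\Sigma_{\chi,n}$ determine the set $\{\pm\chi_a\}$. This set is therefore the same at adjacent vertices, and so depends only on $Q$. Every wall of $\Pi_Q$ is parallel to a wall of $\Sigma_{\chi,n}$.

Let $p$ be an interior point of a wall of $\Pi_Q$. Near $(Q,p)$ the cone decomposition is invariant under small translations along this wall. So for $Q'$ near $Q$, every wall of $\Pi_{Q'}$ meeting a small ball around $p$ is parallel to it. At least one such wall exists: otherwise, letting $Q'\to Q$, a single cell of $\Pi_Q$ would contain the ball. Hence $\{\pm\chi_a\}$ is locally constant in $Q$, and so constant. But for $d\geq2$ no finite index subgroup of $\GL_d(\Z)$ preserves a finite nonempty set of nonzero vectors.
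\end{proof}

\section{Projective spaces}\label{sec:projective}
\noindent Let $X$ be a Knudsen model of $(\PP^r)^n/\PGL_{r+1}$. A \textbf{projective basis} is a tuple of $r+2$ points in linear general position. Shrink $\Omega$ so that any $r+2$ entries form a projective basis.

\begin{lemma}\label{lem:coordinates}
Let $n\geq r+4$, let $I$ be a set of $r+2$ slots, and let $j\notin I$. The coordinates of $x_j$ in the projective basis $x_I$ define a morphism $X\to\PP^r$.
\end{lemma}

\begin{proof}
Let $u\sim u'$, translated so that $u_I=u_I'$ is the standard basis. By Lemma~\ref{lem:morphism} we must show that $u_j$ and $u_j'$ have the same reduction.

Call a set $J$ of $r+2$ slots matched if $u_J$ and $u_J'$ reduce to the same projective basis. Suppose $J$ is matched and $u_{J\cup\{l\}}$ reduces to a point of $\Omega_{J\cup\{l\}}$. Then $u_l$ and $u_l'$ have the same reduction. Indeed, the element of $G(F)$ provided by Lemma~\ref{lem:residue} carries one lift of a projective basis to another, and so lies in $G^+$.

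Write $I=\{i_1,\ldots,i_{r+2}\}$ and choose a slot $i_0\notin I\cup\{j\}$. Take a general tuple $(e_0,\ldots,e_{r+1})$ of points of $\PP^r(\kk)$. For $s=0,\ldots,r+1$ in turn, use replacement to move the entry in slot $i_s$ into $\tube{e_s}$. Before this step $\{i_0,\ldots,i_{r+2}\}\setminus\{i_s\}$ is matched. Since $G$ is transitive on projective bases and $e_s$ is general, the previous paragraph applies with $l=i_s$. So afterwards $\{i_0,\ldots,i_{r+2}\}\setminus\{i_{s+1}\}$ is matched.

We finish with a matched set reducing to $(e_0,\ldots,e_{r+1})$, and slot $j$ has not been altered. Since $G$ is transitive on $\PP^r$ and the $e_s$ are general, the same observation applies with $l=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $r=1$. For $n=4$ there is only one model. For $n\geq5$, Lemma~\ref{lem:coordinates} shows that all cross-ratios are morphisms on $X$. The cross-ratios embed $\Mbar_{0,n}$ in a product of projective lines \cite{GHP}, so $X$ dominates $\Mbar_{0,n}$.

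Let $r\geq2$ and $n\geq r+5$. Send the first $r+1$ points to the coordinate points, whose stabiliser is the torus $T$ of $\PP^r$. This exhibits $X$ as a Knudsen model of $T^{n-r-1}/T$, and $n-r-1\geq4$. By Lemma~\ref{lem:coordinates} each ratio $x_j/x_i$ extends to a morphism $X\to\PP^r$. Let $\nu$ generate a ray of the fan of $\PP^r$. In the setting of Section~\ref{sec:tori} it follows that $(1,\nu(\tau))\approx(g',h')$ implies $\val(h'/g')\in\R_{>0}\nu$. By Lemma~\ref{lem:diagonal}, $\nu$ is parallel to an axis. But there are only $r$ axes, while the $r+1$ rays are pairwise non-parallel.
\end{proof}

\section{Homogeneous spaces}\label{sec:homogeneous}
\noindent It remains to prove Theorem~\ref{thm:main}(2). We begin with an observation. Let $G'\to G$ be an isogeny and $U'\to U$ a finite surjective equivariant map. Then $\kk(U'^n)^{G'}$ is finite over $\kk(U^n)^G$. Normalising $X$ and the $Y_i$ in these extensions turns a Knudsen model of $U^n/G$ into one of $U'^n/G'$.

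\subsection{Existence}
Suppose $G$ and $H$ are as in the theorem. There is an isogeny $G\to\prod_aG_a$ with each $G_a$ equal to $\Gm$ or $\PGL_2$. Let $H_a$ be the image of $H$ in $G_a$. By the hypothesis on $H^\circ$, the map $G/H\to\prod_aG_a/H_a$ is finite. Products of Knudsen models are Knudsen models, so it suffices to treat each factor.

For $\Gm$ modulo a finite group we use the permutahedral variety. For $\PP^1$ we use $\Mbar_{0,n}$. For $\PGL_2$ modulo a maximal torus or its normaliser, that is, for ordered or unordered pairs of distinct points, we use $\Mbar_{0,2n}$ or its quotient by $(\Z/2)^n$.

The remaining case is $\PGL_2/H_a$ with $H_a$ finite. Consider the coarse space of stable maps
\[ K_n=\Mbar_{0,0}\bigl((\PP^1)^n,(1,\ldots,1)\bigr). \]
This is a normal projective variety \cite{FP,KP}, and is a model of $\PGL_2^n/\PGL_2$. Forgetting a factor of the target and stabilising gives a morphism $K_n\to K_{n-1}$. In any fibre, the forgotten degree is carried by a single component. If this component survives stabilisation, there are three parameters. Otherwise it is a bridge inserted at a node or a tail, and there are at most two parameters. So all fibres have dimension three. The group $H_a^n$ acts through the target, compatibly with the forgetful maps, and $K_n/H_a^n$ is the required model.

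\subsection{Points}
Conversely, suppose $(G/H)^n/G$ has a Knudsen model. By the opening observation we may assume that $H$ is connected. Choose $T$ to contain a maximal torus $S$ of $H$, and choose axes as in Section~\ref{sec:axes}. Let $e\in U(\kk)$ be the identity coset, so that $\tube{e}=G^+e$.

We now also let a block hold a point of $U(F)$, namely its first entry, and extend $\approx$ to tuples of frames and points. By replacement, we can place in an unused block some point of any given nonempty open subset of $U(F)$.

\begin{lemma}\label{lem:point}
If $(g,x)\approx(g',x')$ and $x\in g\cdot\tube{e}$, then $x'\in g'\cdot\tube{e}$.
\end{lemma}

\begin{proof}
Let $x$ occupy slot $i$ and let $J$ be an unused block. Since $U$ is homogeneous, $(cw_J,e)\in\Omega_{J\cup\{i\}}$ for general $c\in G(\kk)$. Place $gc$ in $J$. Its partner is $g'c$, and the claim follows from Lemma~\ref{lem:residue} applied to $J\cup\{i\}$.
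\end{proof}

\subsection{Tori in the stabiliser}

\begin{proposition}\label{prop:torus}
The cocharacter space $V_S\subseteq V$ of $S$ is spanned by axes.
\end{proposition}

\begin{proof}
Use the axes as a basis. The subspace $V_S$ is spanned by its nonzero vectors of minimal support. Let $\nu$ be a cocharacter of $S$ with minimal support, scaled to have integer coordinates. Every vector of $V_S$ with the same support is proportional to $\nu$. We show that this support is a single axis.

Suppose $(1,\nu(\tau))\approx(g',h')$. The open set $\tube{e}\cap\nu(\tau)\tube{e}$ contains $e$. Adding a point of this set and applying Lemma~\ref{lem:point} gives $g'^{-1}h'\in G^+\eta G^+$ for some $\eta\in H(F)$. By Lemma~\ref{lem:walk}, the image of $\eta$ in $G_a(F)$ lies in $G_a^+\lambda_a(\tau_a)^{\pm1}G_a^+$ for some $\tau_a$ when $a$ is in the support of $\nu$. Otherwise it lies in $G_a^+$.

If $\gamma\in\GL_2(\OO)$ reduces to the identity, then $\gamma\operatorname{diag}(\tau,1)$ has unit trace, and so its eigenvalues have valuations $0$ and $\val(\tau)$. The semisimple part of $\eta$ is conjugate into $S(F)$. Comparing eigenvalues in each $G_a$, we find that
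\[ \sum_a\pm\val(\tau_a)\lambda_a\in V_S \]
for some choice of signs, where the sum runs over the support of $\nu$. This vector is proportional to $\nu$. So the ratios of the distances $d_a(g',h')=\val(\tau_a)|\lambda_a|$ are determined by $\nu$. By Lemma~\ref{lem:diagonal}, the support of $\nu$ has only one element.
\end{proof}

Since the action is faithful, $H$ contains no nontrivial normal subgroup of $G$. So the axes spanning $V_S$ are not central: they belong to a set $A$ of simple factors. Decomposing the Lie algebra $\mathfrak h$ into weight spaces for $S$ gives
\[ \mathfrak h=\mathfrak h'\oplus\bigoplus_{a\in A}\mathfrak h_a. \]
Here $\mathfrak h_a$ is a Cartan or Borel subalgebra of the factor $a$. The summand $\mathfrak h'$ is the intersection of $\mathfrak h$ with the sum of the centre and the remaining factors. The connected group with Lie algebra $\mathfrak h'$ contains no nontrivial torus, so it is unipotent. The next result therefore completes the proof of Theorem~\ref{thm:main}.

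\subsection{Horospheres}

\begin{proposition}
We have $\mathfrak h'=0$.
\end{proposition}

\begin{proof}
Otherwise the image of $H$ in some $G_a=\PGL_2$ is, in suitable coordinates, the group of matrices $E(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. We obtain an equivariant surjection
\[ U\to\bar U=(\mathbb{A}^2\setminus\{0\})/\pm1,\qquad e\mapsto\bar e=(1,0). \]
Bars denote images in $G_a$ or $\bar U$. We first note:
\begin{equation}\label{eq:horo}
\text{if $(g,x)\approx(g',x')$ and $\bar g^{-1}\bar x\in\bar U(\OO)$, then $\bar g'^{-1}\bar x'\in\bar U(\OO)$ with the same reduction.}
\end{equation}
Indeed, write $x=he$. After multiplying $h$ by an element of $H(F)$ we may assume $\bar g^{-1}\bar h\in G_a(\OO)$. Add the frame $h$, and apply Lemmas~\ref{lem:point} and~\ref{lem:axes}(1).

Put $(c_0,c_1,c_2)=(0,1,3)$ and choose frames with $\bar g_i=E(c_i/\tau)$. The points $\bar g_io$ are the leaves of a tripod with equal legs in the tree $\Bcal_a$. For every ordering $i,j,l$ of $0,1,2$ and every $\bar x\in\bar U(F)$ we have
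\begin{equation}\label{eq:three}
\bar g_i^{-1}\bar x,\ \bar g_j^{-1}\bar x\in\tube{\bar e}\quad\Longrightarrow\quad\bar g_l^{-1}\bar x\in\bar U(\OO).
\end{equation}
To see this, write $\bar g_i^{-1}\bar x=(1+\epsilon,\delta)$ with $\epsilon,\delta\in\mm$. The second hypothesis says that $(c_j-c_i)\delta/\tau$ reduces to $0$ or $2$. So the first coordinate of $\bar g_l^{-1}\bar x$ reduces to $1$ or to $1-2(c_l-c_i)/(c_j-c_i)$. This is nonzero, as no $c_l$ is the average of the other two.

Let $(g_0,g_1,g_2)\approx(g_0',g_1',g_2')$. We claim that the points $\bar g_i'o$ are again equidistant. Add a point close to $e$. By \eqref{eq:horo}, after a left translation we have $\bar g_i'\in E(y_i)G_a^+$ for some $y_i\in F$. The points $\bar g_i'o$ are distinct by Lemma~\ref{lem:axes}(1). So $\val(y_i-y_j)<0$, and their distances are proportional to $-\val(y_i-y_j)$. If these distances are not all equal, we can choose an ordering $i,j,l$ and $\delta\in\mm$ with
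\[ -\val(y_j-y_i)<\val(\delta)<-\val(y_l-y_i). \]
Then $\bar x'=E(y_i)(1,\delta)$ violates \eqref{eq:three} for the frames $g_0',g_1',g_2'$, and so do all nearby points. Add such a point on the primed side. By \eqref{eq:horo} and the symmetry of $\approx$, its partner violates \eqref{eq:three}. This proves the claim.

Finally, take partners for three equally spaced frames $1,\lambda_a(t^s),\lambda_a(t^{2s})$. After a left translation, and for suitable $\tau$, the two outer frames lie over $\bar g_0o$ and $\bar g_1o$ in $\Bcal_a$. The middle frame then lies over the centre of the tripod. Replace the outer frames by $g_0$ and $g_1$. By Lemma~\ref{lem:axes}(1) this does not move their partners in $\Bcal_a$. Now add $g_2$. By Lemma~\ref{lem:axes}(2), the three points $\bar g_i'o$ lie in different directions from the partner of the middle frame. This partner is therefore the centre of the tripod they span. By the claim, the legs of this tripod are equal.

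The partners of the original three frames agree in every other factor of $\Bcal$. We conclude that $(\lambda_a,1)$ is a ruler, contradicting Proposition~\ref{prop:ruler}.
\end{proof}

\footnotesize
\begin{thebibliography}{GHvdP88}

\bibitem[AK00]{AK} D.~Abramovich and K.~Karu. Weak semistable reduction in characteristic 0. \emph{Invent. Math.} 139 (2000).

\bibitem[Bar77]{Bar} J.~Barwise. On Moschovakis closure ordinals. \emph{J. Symbolic Logic} 42 (1977).

\bibitem[BF03]{BF} G.~Berhuy and G.~Favi. Essential dimension: a functorial point of view (after A.~Merkurjev). \emph{Doc. Math.} 8 (2003).

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BT72]{BT} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps local I. \emph{Publ. Math. IH\'ES} 41 (1972).

\bibitem[CGK09]{CGK} L.~Chen, A.~Gibney and D.~Krashen. Pointed trees of projective spaces. \emph{J. Algebraic Geom.} 18 (2009).

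\bibitem[DRS21]{DRS} S.~Di~Rocco and L.~Schaffler. Families of pointed toric varieties and degenerations. arXiv:2110.04842.

\bibitem[FC90]{FC} G.~Faltings and C.-L.~Chai. \emph{Degeneration of abelian varieties}. Springer, 1990.

\bibitem[FP97]{FP} W.~Fulton and R.~Pandharipande. Notes on stable maps and quantum cohomology. In \emph{Algebraic geometry, Santa Cruz 1995}. Amer. Math. Soc., 1997.

\bibitem[GHvdP88]{GHP} L.~Gerritzen, F.~Herrlich and M.~van~der~Put. Stable $n$-pointed trees of projective lines. \emph{Indag. Math.} 50 (1988).

\bibitem[Gro66]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem[HKT09]{HKT} P.~Hacking, S.~Keel and J.~Tevelev. Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces. \emph{Invent. Math.} 178 (2009).

\bibitem[Kap93]{Kap} M.~Kapranov. Chow quotients of Grassmannians I. In \emph{I.~M.~Gelfand Seminar}. Amer. Math. Soc., 1993.

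\bibitem[KL97]{KL} B.~Kleiner and B.~Leeb. Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings. \emph{Publ. Math. IH\'ES} 86 (1997).

\bibitem[Knu83]{Knu} F.~Knudsen. The projectivity of the moduli space of stable curves II. \emph{Math. Scand.} 52 (1983).

\bibitem[KP01]{KP} B.~Kim and R.~Pandharipande. The connectedness of the moduli space of maps to homogeneous spaces. In \emph{Symplectic geometry and mirror symmetry}. World Scientific, 2001.

\bibitem[KT06]{KT} S.~Keel and J.~Tevelev. Geometry of Chow quotients of Grassmannians. \emph{Duke Math. J.} 134 (2006).

\bibitem[Laf03]{Laf} L.~Lafforgue. \emph{Chirurgie des grassmanniennes}. CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem[LM00]{LM} A.~Losev and Y.~Manin. New moduli spaces of pointed curves and pencils of flat connections. \emph{Michigan Math. J.} 48 (2000).

\bibitem[Nab23]{Nab} N.~Nabijou. Toric configuration spaces: the bipermutahedron and beyond. arXiv:2306.03215.

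\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13 (1971).

\bibitem[Rob56]{Rob} A.~Robinson. \emph{Complete theories}. North-Holland, 1956.

\end{thebibliography}

\end{document}
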